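\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\oo}{\mathfrak{o}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\def\op#1{\operatorname{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Virtual Hilbert Symbols and Reflection Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
O'Dorney conjectured a reflection theorem of Ohno--Nakagawa type for
pairs of quadratic forms in an odd number $n$ of variables. At an odd
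prime, it predicts that the function counting the integral models of
a rational orbit is its own Fourier transform under the Hilbert
pairing. This article proves that prediction for every odd $n$, every
determinant form of nonzero discriminant, and every $p$-adic field
with $p$ odd. The prime $2$ is not treated.

The Hilbert pairing is given by a formula in the language of rings.
This lets us import an identity for self-dual lattices from function
fields, where we prove it geometrically. The Weil representation then
extends the identity to small primes and to arbitrary forms.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{Reflection theorems}

Ohno \cite{Oh} discovered, and Nakagawa \cite{Na} proved, an exact
relation between class numbers of integral binary cubic forms of
discriminants $D$ and $-27D$. O'Dorney \cite{OD1} traced such
identities to a local source. The rational orbits with given
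invariants form a Galois cohomology group, and counting integral
models gives a function on this group at each prime. If the functions
attached to two lattices are Fourier transforms of one another, then
Poisson summation gives a global identity.

In \cite{OD2}, O'Dorney conjectured a theorem of this kind for pairs
of $n$-ary quadratic forms, for every odd $n$. It compares pairs of
integer symmetric matrices with pairs whose diagonals are even. At an
odd prime these two lattices coincide, and the local problem is to
show that a single counting function equals its Fourier transform. The
strongest earlier results known to us are in \cite{OD2}. They cover
$n=3$, which is the case of quartic rings, and, for general odd $n$,
forms of odd cubefree discriminant.

We solve the local problem at every odd prime, with no condition on the
valuation of the discriminant or on the content of the form. The
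statement is Theorem \ref{main}. It gives a reflection theorem over
every ring of $S$-integers in which $2$ is invertible (Corollary
\ref{global}). We do not prove the $2$-adic identity, which the full
conjecture over $\mathbb Z$ also requires.

\subsection{Virtual sets}

Gordon and Hales \cite{GH} showed that the sign of the
Langlands--Shelstad transfer factor on a classical Lie algebra can be
described without field extensions or characters. A first order
formula asks whether an even number of irreducible factors of a
polynomial fail a norm condition. The same idea describes the Hilbert
pairing, and it frees us to choose the field over which we work.

As in \cite{GH}, a \emph{virtual set} is a first order formula, viewed
as a rule that assigns a set of points to each field. Besides the ring
operations we allow the valuation, as in the Denef--Pas language. We
use the following case of the transfer principle of Cluckers and
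Loeser \cite{CL}, with the treatment of integrability given in
\cite{CGH}.

\begin{thm}\label{transfer}
Let $\mathbf\Lambda$ and
$\mathbf Y_1,\dots,\mathbf Y_s\subset\mathbf\Lambda\times GL_n$ be
virtual sets, such that the fibers $\mathbf Y_{j,\lambda}(F)$ have
finite Haar volume. Let $c_1,\dots,c_s$ be integer-valued functions on
$\mathbf\Lambda$, constant on the pieces of a finite partition into
virtual sets. For nonarchimedean local fields $F$ of sufficiently
large residue characteristic, the truth of
$$\sum_j c_j(\lambda)\op{vol}\mathbf Y_{j,\lambda}(F)=0
\quad\text{for all }\lambda\in\mathbf\Lambda(F)$$
depends only on the residue field of $F$.
\end{thm}

\subsection{Sources of the method}

Our use of the transfer principle follows Cluckers, Hales and Loeser
\cite{CHL} and Gordon's appendix to \cite{Y}. Section \ref{function}
compares two direct images over a dense open set, in the manner of
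Ng\^o \cite{Ng} and Yun \cite{Y}. The idea of bounding supports by the
differential of the map is due to Migliorini and Shende \cite{MS}.

Waldspurger \cite{Wa} showed how an identity at almost all places
yields compatibility with Fourier transforms at every place; see also
\cite{KP}. Our version uses theta series on $SL_2$, as in the work of
Zhang \cite{Z}. To return from Fourier transforms to lattices, we adapt
the Weil representation argument of Beuzart-Plessis \cite{BP}, which
Mao and Wan \cite{MW} have recently applied in another orthogonal
setting.

\section{Virtual Hilbert Symbols}

All fields have characteristic different from $2$. For a
nonarchimedean local field, $\oo$ is the ring of integers, $\varpi$ is
a uniformizer, and $q$ is the size of the residue field.

\subsection{Trace forms}

Let $g\in F[x]$ be monic and separable of degree $n\ge1$. Put
$$E=F[x]/(g),\qquad S_g=S_g(F)=E^\times/E^{\times2}.$$

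\begin{defn}
For $\delta\in E^\times$, let $V_\delta$ be the space $E$ with the form
$$\langle u,v\rangle=\op{Tr}_{E/F}\bigl(\delta uv/g'(x)\bigr).$$
\end{defn}

Multiplication by $x$ is self-adjoint. Conversely, let $V$ be a
nondegenerate quadratic space, and let $y$ be a self-adjoint operator
with characteristic polynomial $g$. Then $V$ is free of rank one over
$E$, so $(V,y)\simeq(V_\delta,x)$ for a unique $\delta\in S_g$. The
automorphism group of this pair is $\mu_2(E)$.

By Euler's formula, $\op{Tr}(u/g'(x))$ is the coefficient of $x^{n-1}$
in $u$. Thus $V_1$ is hyperbolic for even $n$, and is the sum of a
hyperbolic space and $\langle1\rangle$ for odd $n$. The Gram matrix
$A_\delta$ of $V_\delta$ in the basis $1,\dots,x^{n-1}$ is polynomial
in the coefficients of $g$ and $\delta$. Its determinant is
$(-1)^{n(n-1)/2}N_{E/F}(\delta)$.

\subsection{The Hilbert pairing}

Let $F$ be local. Write $(\delta,\delta')$ for the product of the
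Hilbert symbols over the field factors of $E$. This is a perfect
pairing on $S_g$.

\begin{defn} (reflection) For a function $\phi$ on $S_g$, put
$$\cR\phi(\delta')=|S_g|^{-1/2}\sum_{\delta\in S_g}
(\delta,\delta')\,\phi(\delta).$$
\end{defn}

A class is \emph{even} if its valuation is even in each factor of $E$.
In odd residue characteristic, $|S_g|^{1/2}=|\mu_2(E)|$, and $\cR$
fixes the characteristic function of the even classes.

Let $K$ be a global field. By class field theory, $S_g(K)$ is a
discrete cocompact subgroup of the restricted product of the groups
$S_g(K_v)$, and it is its own annihilator. Hence
\begin{equation}\label{poisson}
\sum_{\delta\in S_g(K)}\prod_v\phi_v(\delta)=
\sum_{\delta\in S_g(K)}\prod_v\cR\phi_v(\delta),
\end{equation}
whenever almost every $\phi_v$ is the characteristic function of the
even classes.

In the next two definitions, a polynomial is a tuple of variable
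symbols, and all degrees are at most $3n$.

\begin{defn}\label{plus} (the $+1$-set)
Let $\op{norm}(h,\delta,\delta')$ be the formula
$$\exists u\,\exists v\,\exists w\quad u^2-\delta v^2-\delta'=wh.$$
Let $\op{plus}(g,\delta,\delta')$ be the disjunction, over $r\le n$,
over the possible degrees of monic polynomials $h_1,\dots,h_r$, and
over subsets $J\subset\{1,\dots,r\}$ of even size, of
\begin{multline*}
\exists h_1\cdots\exists h_r\quad g=h_1\cdots h_r\ \wedge\
\bigwedge_j\op{irred}(h_j)\\
\wedge\ \bigwedge_{j\in J}\neg\op{norm}(h_j,\delta,\delta')\
\wedge\ \bigwedge_{j\notin J}\op{norm}(h_j,\delta,\delta').
\end{multline*}
\end{defn}

This is the parity formula of \cite{GH} with a different norm
condition. For $\delta,\delta'$ prime to $g$, it holds in a local field
exactly when $(\delta,\delta')=1$.

\begin{defn}\label{classes} (square classes)
Let $\mathbf\Lambda_r$ be the virtual set of tuples
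$(g,\delta_1,\dots,\delta_{4^r})$ such that $g$ is separable with $r$
irreducible factors, each $\delta_i$ is prime to $g$, and
$\delta_i\delta_j$ is not a square modulo $g$ for $i\ne j$.
\end{defn}

In odd residue characteristic, the $\delta_i$ then list $S_g$.

\subsection{Lattices}\label{lattices}

Let $F$ be nonarchimedean. Write $L^*$ for the dual of a lattice $L$ in
a quadratic space.

\begin{defn}
Among the lattices $L\subset V_\delta$ with $L\subset L^*$ and
$[L^*:L]=q^k$, let $m_k(g,\delta)$ count those with $xL\subset L^*$,
and let $m'_k(g,\delta)$ count those with $xL^*\subset L$. Both numbers
are zero for $k<0$. Put $m=m_0=m'_0$, the number of self-dual
$x$-stable lattices.
\end{defn}

These counts are orbital integrals. Let $\op{Sym}V$ be the space of
self-adjoint operators on $V$. Let $\cS$ be the direct sum of the
Schwartz spaces of $\op{Sym}V$, over the isometry classes of
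$n$-dimensional nondegenerate spaces $V$. For $\varphi\in\cS$ put
$$I\varphi(g,\delta)=\int_{O(V_\delta)}\varphi(h^{-1}xh)\,dh .$$
We use the same notation over $\mathbb C$. In odd residue
characteristic, the stabilizer of a self-dual lattice is given volume
$1$.

On the operators with distinct eigenvalues, the characteristic
polynomial is a smooth map whose geometric fibers are single orbits
with finite stabilizers. There the map $(h,y)\mapsto(y,h^{-1}yh)$ is
finite. Identify the algebras $E$ for nearby $g$ by Krasner's lemma.
Then $I\varphi$ is locally constant. Every locally constant function of
compact support in $(g,\delta)$ equals $I\varphi$ for some $\varphi$
supported on operators with distinct eigenvalues.

The lattices with $L\subset L^*$ and $[L^*:L]=q^k$ fall into finitely
many isometry classes. Summing over these classes, we have
\begin{equation}\label{phik}
m_k=I\varphi_k,\qquad
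\varphi_k=\sum_L\op{vol}(O(L))^{-1}\,\mathbf 1_{\{y\,:\,yL\subset L^*\}} .
\end{equation}
In particular, $m_k$ is finite and locally constant. It is unchanged
when $\delta$ is multiplied by an element of $\oo^\times$.

\begin{lem}\label{easy}
Assume that the residue characteristic is odd. The function
$m'_k(g,\cdot)$ vanishes unless $g\in\oo[x]$. Suppose that
$g\in\oo[x]$, and put $R=\oo[x]/(g)$.
\begin{enumerate}
\item $m'_k(g,\cdot)$ is invariant under $R^\times$.
\item If $R$ is the maximal order, then $m(g,\cdot)$ is the
characteristic function of the even classes.
\item If $g=g_1g_2$ with monic factors that are coprime modulo
$\varpi$, then $m(g,\delta)=m(g_1,\delta_1)\,m(g_2,\delta_2)$. If also
$g_2(0)$ is a unit, then
$m'_k(g,\delta)=m'_k(g_1,\delta_1)\,m(g_2,\delta_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
A lattice counted by $m'_k$ is $x$-stable. So $g$ is integral and the
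lattice is an $R$-module. Its dual does not change when $\delta$ is
multiplied by a unit of $R$, which gives (1). In (2), a fractional
ideal $L$ has dual $\delta^{-1}L^{-1}$.

In (3), we have $R=R_1\times R_2$, every $R$-lattice splits, and
\begin{equation}\label{split}
V_\delta=V_{\delta_1/g_2}\oplus V_{\delta_2/g_1}.
\end{equation}
The factors $g_2\in R_1^\times$ and $g_1\in R_2^\times$ may be dropped
by (1). If $x$ is a unit of $R_2$, then $xL_2^*\subset L_2$ forces
$L_2=L_2^*$.
\end{proof}

\subsection{Pairs of quadratic forms}

Let $n$ be odd. A pair $(A,B)$ of symmetric $n\times n$ matrices has
the determinant form
$$f(x,z)=(-1)^{(n-1)/2}\det(Ax-Bz).$$
Fix a binary form $f$ with nonzero discriminant. After an integral
change of variables, $f(x,1)=f_0\,g(x)$ with $f_0\ne0$ and $g$ monic of
degree $n$.

The operator $A^{-1}B$ is self-adjoint for $A$. So the pair has a class
$\delta\in S_g$, which we write as $\delta=f_0\xi$. Comparing
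determinants shows that $\xi$ lies in
$$S_g^1=\ker\bigl(N_{E/F}:S_g\to F^\times/F^{\times2}\bigr).$$
The matrix $-1$ has determinant $-1$ and acts trivially on pairs. Hence
$\xi$ gives a bijection from the $SL_n(F)$-orbits with determinant form
$f$ onto $S_g^1$. This parametrization is well known \cite{Wo,BGW}.

Since $n$ is odd, $S_g=F^\times/F^{\times2}\times S^1_g$. Over a local
field this decomposition is orthogonal, because
$(a,\xi)=(a,N\xi)_F$ for $a\in F^\times$. Thus $S_g^1$ has its own
Fourier transform, and (\ref{poisson}) holds for it as well.

\begin{defn} (the orbit counter)
Let $N_f(\xi)$ be the number of cosets $h\in SL_n(F)/SL_n(\oo)$ for
which ${}^thAh$ and ${}^thBh$ are integral, where $(A,B)$ represents
the orbit $\xi$. Equivalently,
$N_f(\xi)=m_k(g,f_0\xi)$ with $k=\op{val}f_0$.
\end{defn}

\subsection{The Main Theorem}

\begin{thm}\label{main}
Let $F$ be a finite extension of $\mathbb Q_p$, with $p$ odd.
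\begin{enumerate}
\item For every monic separable $g$, of any degree,
$\cR\,m(g,\cdot)=m(g,\cdot)$.
\item For every binary form $f$ of odd degree and nonzero discriminant,
and every $\xi'\in S_g^1$,
$$N_f(\xi')=|S^1_g|^{-1/2}\sum_{\xi\in S_g^1}(\xi,\xi')\,N_f(\xi).$$
\end{enumerate}
\end{thm}

The proof is completed in Section \ref{proof}.

\begin{ex}
Let $g=x(x-\varpi)$. An $R$-lattice is either principal or a module
over the maximal order. One finds that $m=2$ on the two classes $(u,u)$
with $u$ a unit, that $m=1$ on the four classes with both valuations
odd, and that $m=0$ elsewhere. Neither of the two contributions is
fixed by $\cR$, but their sum is.
\end{ex}

\subsection{Global interpretation}

Let $K$ be a number field. Let $S$ be a finite set of places containing
those above $2$ and $\infty$, and let $\cO_S$ be the ring of
$S$-integers. Let $f$ be a binary form over $\cO_S$ of odd degree, with
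nonzero discriminant and $f_0\ne0$. For a function $\phi$ on
$\prod_{v\in S}S_g^1(K_v)$, put
$$h(f,\phi)=\sum_{(A,B)}\frac{\phi(\xi(A,B))}{|\op{Stab}(A,B)|}.$$
The sum runs over the $SL_n(\cO_S)$-classes of pairs over $\cO_S$ with
determinant form $f$.

\begin{cor}\label{global}
Let $\hat\phi$ be the Fourier transform of $\phi$. Then
$h(f,\phi)=h(f,\hat\phi)$. In particular, the weighted number of all
classes is $\prod_{v\in S}|S^1_g(K_v)|^{1/2}$ times the weighted number
of classes for which $\xi$ is trivial at every place of $S$.
\end{cor}

\begin{proof}
Strong approximation for $SL_n$ gives
$$h(f,\phi)=\frac{2}{|\mu_2(E)|}\sum_{\xi\in S_g^1(K)}\phi(\xi)
\prod_{v\notin S}N_{f,v}(\xi).$$
Apply Poisson summation and Theorem \ref{main}.
\end{proof}

\section{Function field theory}\label{function}

In this section $k$ is a finite field of odd characteristic $p>n$, and
$K=k(t)$. We prove part (1) of the main theorem for $k((t))$. Sheaves
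have coefficients in $\overline{\mathbb Q}_\ell$.

\subsection{Orthogonal bundles}

Fix an even integer $b>0$ and a reduced divisor $\Sigma\subset\PP^1$ of
even degree that contains $\infty$. Let $\pi:C\to\PP^1$ be a double
cover branched along $\Sigma$.

Consider the polynomials
$$g=x^n+a_1(t)x^{n-1}+\dots+a_n(t),\qquad\deg a_i\le ib.$$
By the value of $g$ at $\infty$ we mean the value of
$t^{-nb}g(t^bx)$. Let $\cA$ be the open set of those $g$ whose values
at the points of $\Sigma$ are separable.

Let $\cM$ be the stack of pairs $(\cE,y)$ of the following kind. The
bundle $\cE$ has rank $n$ on $C$ and carries a perfect symmetric form.
The map $y:\cE\to\cE\otimes\pi^*\cO(b\infty)$ is self-adjoint, with
characteristic polynomial in $\cA$. All the data are equivariant for
the involution of $C$. Let $\chi:\cM\to\cA$ be the characteristic
polynomial.

Let $k'\supset k$ be finite or algebraically closed, and let
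$g\in\cA(k')$. The generic fiber of a point of $\cM$ above $g$ descends
to some $(V_\delta,x)$ over $k'(t)$. At a point of $\Sigma$, the
algebra $E$ is unramified and $\delta$ becomes even on $C$. So there is
exactly one choice of lattice there, and it is equivariant. Thus
\begin{equation}\label{points}
\chi^{-1}(g)(k')=\coprod_{\delta\in S_g(k'(t))}
\bigl[\{(L_v)_{v\notin\Sigma}\}/\mu_2(E)\bigr],
\end{equation}
where $L_v$ runs over the self-dual $x$-stable lattices of $V_\delta$
at $v$.

\begin{lem}\label{proper}
The stack $\cM$ is Deligne--Mumford, and $\chi$ is proper.
\end{lem}

\begin{proof}
The stack is algebraic and locally of finite type, with affine
diagonal. Automorphisms, including infinitesimal ones, embed in
$\mu_2(E)$, so it is Deligne--Mumford.

Suppose that two consecutive Harder--Narasimhan slopes of $\cE$ differ
by more than $2b$. The corresponding step of the filtration is then
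$y$-stable. The filtration is self-dual, so either this step or its
orthogonal complement is isotropic, nonzero and $y$-stable. But $E$ has
no nonzero isotropic ideal, even after extending scalars to the
function field of $C$. Since $\deg\cE=0$, the slopes are therefore
bounded, and $\cM$ is of finite type.

We check the valuative criterion. Let $R$ be a discrete valuation ring,
let $g\in\cA(R)$, and take a lift of $g$ over the fraction field. Let
$\eta$ be the generic point of the special fiber of $C_R$. The algebra
$\cO_\eta[x]/(g)$ is \'etale over $\cO_\eta$. So there is at most one
self-dual $x$-stable lattice at $\eta$, and there is one after a
ramified quadratic extension of $R$. By uniqueness it is equivariant.
This extends the pair outside finitely many closed points of the
regular surface $C_R$. Vector bundles and their maps extend uniquely
across such points.
\end{proof}

Let $g$ be a geometric point of $\cA$. Its tangent space is
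$H^0(\PP^1,\mathcal T)$, where $\mathcal T=\bigoplus_{i=1}^n\cO(ib)$.
We identify the generic fiber of $\mathcal T$ with $E$ by sending
$\dot g$ to the velocity of the roots,
$$\dot x=-\dot g(x)/g'(x).$$
Let $\nu:X\to\PP^1$ be the normalization of $\PP^1$ in $E$. It is
tamely ramified because $p>n$. Put
$$\cH_g=(\nu_*\cO_X)^\vee(b\infty),$$
where the dual is taken in $E$ for the pairing $\op{Tr}(uv)$. For any
point $v$, the group $H^1(\cH_g(-v))$ is dual to
$H^0(X,\nu^*\cO(-b-1))=0$. Therefore $H^1(\cH_g)=0$, and
\begin{equation}\label{onto}
H^0(\cH_g)\longrightarrow\cH_g/\cH_g(-v)\quad\text{is surjective.}
\end{equation}

\begin{lem}\label{smooth}
The stack $\cM$ is smooth of dimension $\dim\cA$. At every geometric
point above $g$, the image of $d\chi$ contains $H^0(\cH_g)$.
\end{lem}

\begin{proof}
Deformations are controlled by the invariant part of the
hypercohomology of the two-term complex
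$$[\,\cdot\,,y]:\mathfrak{so}(\cE)\longrightarrow
\op{Sym}(\cE)\otimes\pi^*\cO(b\infty).$$
This map is injective. Let $\mathcal Q_C$ be its cokernel, and let
$\mathcal Q$ be the invariant part of $\pi_*\mathcal Q_C$. The tangent
space is $H^0(\mathcal Q)$, and obstructions lie in $H^1(\mathcal Q)$.

The differential of the characteristic polynomial is a map
$\mathcal Q\to\mathcal T$. It is an isomorphism wherever $g$ is
separable, in particular along $\Sigma$. Let $\mathcal J$ be its image.
For $z\in E$ and a self-adjoint variation $\dot y$, we have
$$\op{Tr}(z\dot x)=\op{tr}\bigl(z(y)\dot y\bigr).$$
At $v\notin\Sigma$, the self-adjoint endomorphisms of $L_v$ form a
self-dual lattice for the trace pairing. Hence the dual of
$\mathcal J_v$ consists of the $z$ that preserve $L_v$. Such $z$ are
integral, so $\mathcal J_v\supset\cH_{g,v}$. Along $\Sigma$ we have
$\mathcal J=\mathcal T=\cH_g$.

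The kernel of $\mathcal Q\to\mathcal J$ and the quotient
$\mathcal J/\cH_g$ are torsion. It follows that $H^1(\mathcal Q)=0$,
and that the image of $d\chi$ is $H^0(\mathcal J)\supset H^0(\cH_g)$.

Finally, $\mathcal Q_C$ and $\pi^*\mathcal T$ both have degree
$bn(n+1)$. So the kernel and cokernel of the map between them have
equal lengths. Both are supported where $\pi$ is \'etale. Thus
$\mathcal Q$ and $\mathcal T$ have the same Euler characteristic, which
gives the dimension.
\end{proof}

\subsection{Supports}

\begin{prop}\label{support}
Let $\cA'\to\cA$ be \'etale, and let $\cL$ be a local system with
finite monodromy on $\cM'=\cM\times_\cA\cA'$. Then
$R\chi_*\cL[\dim\cA]$ is the intermediate extension of a local system
with finite monodromy on a dense open subset of $\cA'$.
\end{prop}

\begin{proof}
By Lemmas \ref{proper} and \ref{smooth} and Deligne's theorem,
$R\chi_*\cL$ is pure. Over $\bar k$ it is therefore a sum of shifted
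simple perverse sheaves \cite[5.3.8, 5.4.5]{BBD}. Since
$\dim\cM=\dim\cA$, its restriction to a dense open set is a local
system with finite monodromy, placed in degree $0$. It remains to
exclude a summand whose support $Z$ has positive codimension. Let
$Z^\circ\subset Z$ be a smooth dense open set on which this summand is
a nonzero shifted local system.

\emph{Step 1. For $g\in Z^\circ$ we have $H^0(\cH_g)\subset T_gZ$.}
Otherwise there is a function $u$ near $g$ that vanishes on $Z$, with
$du$ nonzero on $H^0(\cH_g)$. By Lemma \ref{smooth}, $u\circ\chi$ is
smooth along the fiber over $g$. Local acyclicity and proper base
change show that $R\chi_*\cL$ has no vanishing cycles for $u$ at $g$.
But the vanishing cycles of a complex supported in $u=0$ are a shift of
that complex. This is a contradiction.

\emph{Step 2. For general $g\in Z$ and every $v\in\PP^1$, the value of
$g$ at $v$ has at least $n-1$ distinct roots.}
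Suppose not. The set of offending pairs $(g,v)$ then has dimension
$\dim Z$, so one of its fibers over $\PP^1$ has dimension at least
$\dim Z-1$. Take this fiber to lie over $t=0$. It contains a smooth
irreducible subvariety $Y\subset Z^\circ$ of codimension at most one,
on which both the number $d\le n-2$ of distinct roots at $t=0$ and the
order of the discriminant at $t=0$ are constant.

Let $R$ be the completed local ring of $Y$ at a closed point $g$. The
universal polynomial over $R[[t]]$ has discriminant equal to a unit
times a power of $t$. Its Galois group has order prime to $p$. By
Abhyankar's lemma, its roots $x_i$ lie in $R[[t^{1/n!}]]$. Their
constant terms take $d$ distinct values in $R$, and these remain
distinct at the closed point.

Differentiate along a vector tangent to $Y$. The velocities $\dot x_i$
are integral, and $\dot x_i(0)=\dot x_j(0)$ whenever $x_i(0)=x_j(0)$.
By tameness, $t\cH_{g,0}$ is the radical of $(\nu_*\cO_X)_0$. Hence
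the image of $T_gY$ in the $n$-dimensional space
$\cH_{g,0}/t\cH_{g,0}$ has dimension at most $d$. By (\ref{onto}), the
intersection $T_gY\cap H^0(\cH_g)$ has codimension at least two in
$H^0(\cH_g)$. This contradicts Step 1, since $T_gY$ has codimension at
most one in $T_gZ$.

\emph{Step 3. The fiber over a general $g\in Z$ is finite.}
We use (\ref{points}). Only finitely many classes $\delta$ are even
outside $\Sigma$ and the zeros of the discriminant. By Step 2, each
lattice $L_v$ splits into factors of rank one, which are unique, and at
most one factor of rank two. A binary space over $\bar k((t))$ that has
a self-dual lattice is hyperbolic. In a hyperbolic basis $e,e'$, its
self-dual lattices are spanned by $t^ie$ and $t^{-i}e'$ for
$i\in\mathbb Z$. A self-adjoint operator with distinct eigenvalues has
both off-diagonal entries nonzero in this basis. It therefore preserves
finitely many of these lattices.

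Thus $\chi$ is quasi-finite near a general point of $Z$. There both
$R\chi_*\cL$ and $R\chi_*\cL^\vee$ are concentrated in degree $0$. By
Verdier duality, a summand of the first supported on $Z$ gives a
summand of the second in degree $2\op{codim}Z>0$. This is impossible.
\end{proof}

\subsection{The identity over $k((t))$}

\begin{lem}\label{curve}
Let $g\in k[[t]][x]$ be monic of degree $n$, and let $N\ge1$. For some
even $b$, there is a monic $g_0\equiv g\pmod{t^N}$ with coefficients
$a_i\in k[t]$ of degree at most $ib$, such that $g_0$ is separable at
$\infty$ and the affine curve $g_0=0$ is smooth away from $t=0$.
\end{lem}

\begin{proof}
We may assume that $p\nmid N$. Let $g_1$ be the truncation of $g$
modulo $t^N$, plus $\lambda t^N$ with $\lambda\in k$. The curve
$\partial_xg_1=0$ has at most $n-1$ geometric components, each finite
over the $t$-line. On each of them, $\partial_tg_1$ vanishes
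identically for at most one $\lambda$. Since $p>n$, we can choose
$\lambda$ so that the two partial derivatives have finitely many common
zeros.

Put $g_0=g_1+(t^Nc(t))^p$ with $c\in k[t]$. The partial derivatives do
not change. At a closed point $v\ne0$ lying under a common zero, at
most $n-1$ values of $c(v)$ make $g_0$ vanish at such a zero. Choose
$c$ to avoid these values, with $p(N+\deg c)=nb$ for a large even $b$.
The value of $g_0$ at $\infty$ is then $x^n$ plus a nonzero constant.
\end{proof}

\begin{thm}\label{equal}
Over $k((t))$, we have $\cR\,m(g,\cdot)=m(g,\cdot)$ for every monic
separable $g$ of degree $n$.
\end{thm}

\begin{proof}
We may assume that $g$ is integral. By local constancy we may replace
it by the polynomial $g_0$ of Lemma \ref{curve}. Fix a class in
$S_{g_0}(k((t)))$. By weak approximation, it comes from a class
$\kappa\in S_{g_0}(K)$ that is even at all zeros $v\ne0$ of the
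discriminant.

Choose $\Sigma$ to avoid $0$ and the zeros of the discriminant, and to
contain every other place where $\kappa$ is not even. The classes in
$S_{g_0}(K)$ that are even away from $0$ form a finite group. By
Chebotarev's theorem, we can enlarge $\Sigma$ so that no nontrivial
class of this group is trivial at all places of $\Sigma$.

The roots of $g$ over $\Sigma$ form a finite \'etale scheme over $\cA$.
Choose a connected \'etale neighborhood $\cA'$ of $g_0$, with a
rational point above $g_0$, over which this scheme is identified with
$\cA'\times P$. Here $P$ is its fiber at $g_0$. By Hensel's lemma,
$\kappa$ then defines a local class at each place over $\Sigma$, for
every point $g$ of $\cA'$ over a finite field. Consider the two
functions
$$\phi_1(\delta)=\prod_{v\in\Sigma}(\delta,\kappa)_v,\qquad
\phi_2(\delta)=\prod_{v\in\Sigma}|\mu_2(E_v)|\,
\mathbf 1_{\delta=\kappa\text{ at }v}.$$
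The second is the reflection of the first.

Each $\phi_i$ is the trace function of a local system $\cL_i$ with
finite monodromy on $\cM'$. To see this, choose uniformizers $\tau$
along $\Sigma$ that become squares on $C$. At a point of $P$, write
$\delta=\tau^eu$, where $e\in\mathbb Z/2$ and $u$ is a square class of
the residue field. The fiber of $\cE$ splits into eigenlines for $y$.
The involution acts on the corresponding eigenline by $(-1)^e$, and the
form on this line has square class $u/g'(x)$. (At $\infty$ we first
divide $g'(x)$ by the square $t^{b(n-1)}$.) Thus $e$ is a locally
constant function on $\cM'\times P$, and $u$ is a $\mu_2$-torsor on it.

Let $(e_0,u_0)$ be the data of $\kappa$. By the formula for the tame
symbol, we may take $\cL_1$ to be the rank one system given by the norm
to $\cM'$ of the torsor $(-1)^{ee_0}u^{e_0}u_0^e$. For $\cL_2$, take
the finite \'etale cover of the open and closed substack $e=e_0$ that
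parametrizes trivializations of $u/u_0$ on $P$, and push forward the
constant sheaf.

By (\ref{points}), the trace of Frobenius on $R\chi_*\cL_i$ at
$g\in\cA'(k')$ is
\begin{equation}\label{trace}
|\mu_2(E)|^{-1}\sum_{\delta\in S_g(k'(t))}\phi_i(\delta)
\prod_{v\notin\Sigma}m_v(g,\delta).
\end{equation}
On a dense open subset of $\cA'$ the curve $g=0$ is smooth, so all its
local orders are maximal. There the two traces agree, by Lemma
\ref{easy}(2) and (\ref{poisson}). By Chebotarev's theorem and
Proposition \ref{support}, the two complexes are isomorphic. Their
traces therefore agree at $g_0$.

Apply (\ref{poisson}) to the first trace at $g_0$, and subtract the
second. The orders at places $v\ne0$ are maximal, so we obtain
$$\sum_\delta\bigl(\cR m_{t=0}-m_{t=0}\bigr)(g_0,\delta)=0.$$
The sum runs over the classes that equal $\kappa$ on $\Sigma$ and are
even outside $\Sigma\cup\{0\}$. By the choice of $\Sigma$, the only
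such class is $\kappa$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Large residue characteristic}

\begin{prop}\label{large}
For each $n$ there is $p_0$ such that $\cR m=m$ in degree $n$, over
every $p$-adic field with $p>p_0$.
\end{prop}

\begin{proof}
Up to the factor $\op{vol}GL_n(\oo)$, the number $m(g,\delta)$ is the
volume of the virtual set
$$\{h\in GL_n:\ {}^thA_\delta h\in GL_n(\oo),\
{}^thA_{x\delta}h\in M_n(\oo)\}.$$
On the virtual set $\mathbf\Lambda_r$ of Definition \ref{classes}, the
identity reads
$$\sum_{j=1}^{4^r}(\delta_j,\delta_1)\,m(g,\delta_j)
-2^r\,m(g,\delta_1)=0.$$
By Definition \ref{plus}, the signs are constant on the pieces of a
finite partition into virtual sets. For each $r\le n$, Theorem
\ref{transfer} therefore carries Theorem \ref{equal} to characteristic
zero.
\end{proof}

\subsection{Matching functions}

Let $F$ be any $p$-adic field. Choose a totally imaginary number field
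$K$ and a place $v_0$ with $K_{v_0}=F$. Fix a nontrivial character
$\psi$ of $\mathbb A_K/K$ whose component at $v_0$ has conductor $\oo$.

\begin{defn}
For $\varphi,\varphi'\in\cS$ put
$\partial(\varphi,\varphi')=\cR I\varphi-I\varphi'$. The two functions
\emph{match} if $\partial(\varphi,\varphi')=0$.
\end{defn}

Let $W$ be either $\op{Sym}V$ or its subspace of trace zero, with the
quadratic form $Q(y)=\op{tr}(y^2)/2$. The metaplectic group $Mp_2(F)$
acts on $\cS$ by the Weil representation $\omega$ attached to $(W,Q)$
\cite{We}. In the second case it acts only on the variable in $W$, and
we extend $Q$ by projection to $W$. The upper unipotent element $n(c)$
multiplies by $\psi(cQ)$. Up to a constant independent of $V$, the Weyl
element $w$ acts by the Weil index of $Q$ times the Fourier transform
on $W$ with kernel $\psi(\op{tr}yy')$.

\begin{prop}\label{weil}
For either choice of $W$, if $\varphi$ and $\varphi'$ match, then so do
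$\omega(\sigma_0)\varphi$ and $\omega(\sigma_0)\varphi'$, for every
$\sigma_0\in Mp_2(F)$.
\end{prop}

\begin{proof}
By local constancy and weak approximation, it is enough to check the
identity at a pair $(g_0,\delta_0)$ defined over $K$.

Choose a nonempty finite set $T$ of finite places other than $v_0$. We
take it so large that, at finite places outside $T\cup\{v_0\}$, the
residue characteristic exceeds $p_0$ and $2n$, the character $\psi$ is
unramified, $g_0$ is integral with unit discriminant, and $\delta_0$ is
even. We also require that a class of $S_{g_0}(K)$ which is even away
from $v_0$ and trivial on $T$ be trivial.

Define adelic functions $\Phi$ and $\Phi'$ as follows.
\begin{itemize}
\item At $v_0$ take $\varphi$ and $\varphi'$.
\item At $v\in T$ take matching functions supported on operators with
distinct eigenvalues, such that $I\Phi'_v(g_0,\cdot)$ is the
characteristic function of $\delta_0$. They exist by Section
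\ref{lattices}.
\item At the other finite places take the function $\varphi_0$ of
(\ref{phik}) on both sides. It matches itself by Proposition
\ref{large}.
\item At the infinite places, where $S_g$ is trivial, take the same
nonnegative smooth function on both sides. We choose it to be positive
at an operator with characteristic polynomial $g_0$, and supported near
that operator.
\end{itemize}
For $\sigma\in Mp_2(\mathbb A_K)$ put
$$\Theta(\sigma,\Phi)=\sum_V\int_{O(V)(K)\backslash O(V)(\mathbb A_K)}
\ \sum_{y\in\op{Sym}V}(\omega(\sigma)\Phi)(h^{-1}yh)\,dh .$$
The outer sum is over quadratic spaces over $K$, and finitely many of
them contribute. Suppose that $\sigma$ has components only at $v_0$ and
at infinity. Then only operators with distinct eigenvalues occur, and
unfolding gives
\begin{equation}\label{unfold}
\Theta(\sigma,\Phi)=\sum_g|\mu_2(E)|^{-1}\sum_{\delta\in S_g(K)}
\prod_vI(\omega(\sigma_v)\Phi_v)(g,\delta).
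\end{equation}

We check absolute convergence. The polynomials $g$ that occur have
coefficients in a fixed fractional ideal. Let $\Delta$ be the
discriminant of $g$. The finiteness of $(h,y)\mapsto(y,h^{-1}yh)$
bounds the entries of $h$ polynomially in those of $y$ and $h^{-1}yh$
and in $\Delta^{-1}$. So the integrals of absolute values at finite
places are at most $C_v\max(1,|\Delta|_v^{-c})$, with $c$ fixed and
$C_v=1$ for almost all $v$. At infinity they decrease rapidly in $g$,
up to powers of $|\Delta|_v^{-1}$. The classes $\delta$ that occur are
even outside a fixed set and the divisors of $\Delta$. By Minkowski's
bound, their number is at most polynomial in the height of $g$. Since
$\Delta$ is a nonzero element of a fixed fractional ideal, the powers
of $\Delta$ are also polynomially bounded in the height. The rapid
decrease now gives convergence.

If $\sigma\in Mp_2(K_\infty)$, then the functions match at every place.
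By (\ref{poisson}) and (\ref{unfold}),
\begin{equation}\label{theta}
\Theta(\sigma,\Phi)=\Theta(\sigma,\Phi').
\end{equation}
As functions of $\sigma$, the inner theta series are left invariant
under $SL_2(K)$, and right invariant under a common compact open
subgroup at the finite places. By strong approximation for $SL_2$,
(\ref{theta}) holds for all $\sigma$, and in particular for $\sigma_0$.

For $\sigma=\sigma_0$, the polynomials in (\ref{unfold}) lie in a
lattice of $K_\infty^n$. If the support at infinity is small enough,
only $g_0$ occurs. Another application of (\ref{poisson}) gives
$$\sum_{\delta\in S_{g_0}(K)}
\partial\bigl(\omega(\sigma_0)\varphi,\omega(\sigma_0)\varphi'\bigr)
(g_0,\delta)\prod_{v\ne v_0}I\Phi'_v(g_0,\delta)=0 .$$
By the choice of $T$, the product is nonzero exactly when
$\delta=\delta_0$.
\end{proof}

\subsection{Two $p$-adic lemmas}

From now on $p$ is odd.

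\begin{lem}\label{selfdual}
We have $\cR m=m$ in every degree $n$.
\end{lem}

\begin{proof}
We argue by induction on $n$, for all $F$ at once. The case $n=1$
follows from Lemma \ref{easy}. Let $n\ge2$ and put
$$\epsilon=\cR m-m=\partial(\varphi_0,\varphi_0).$$
By Lemma \ref{easy} and induction, $\epsilon(g,\cdot)=0$ unless $g$ is
integral and reduces to a power of an irreducible polynomial.

Suppose that this irreducible polynomial has degree $d>1$. Then $R$
contains the unramified extension $\oo'$ of $\oo$ of degree $d$. We
have $R=\oo'[x]/(g_1)$ with $\deg g_1=n/d$, and $g'/g_1'$ is a unit of
$R$. Duals of $R$-lattices over $\oo$ and over $\oo'$ agree. So
$m(g,\cdot)=m(g_1,\cdot)$, and induction applies again. Hence
$g\equiv(x-c)^n\pmod\varpi$, for some $c\in\oo$, at every point of the
support of $\epsilon$.

Take $W=\op{Sym}V$ if $p\mid n$, and take the subspace of trace zero
otherwise. In both cases $Q$ is a function of $g$, and
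$Q\in\varpi\oo$ on the support of $\epsilon$. In both cases the
elements of $W$ that preserve a self-dual lattice of $V$ form a
self-dual lattice of $W$.

By Proposition \ref{weil}, $Mp_2(F)$ acts on the quotient of
$\cS\oplus\cS$ by the matching pairs. The class of
$(\varphi_0,\varphi_0)$ is fixed by $w\,n(\oo)\,w^{-1}$, because the
lattice in $W$ is self-dual. It is fixed by $n(\varpi^{-1}\oo)$,
because of the support of $\epsilon$. The images of these two groups
generate $SL_2(F)$. Conjugating by diagonal elements, we see that the
class is fixed by all of $n(F)$. So $\epsilon$ is supported on the
nowhere dense set $Q=0$. Since it is locally constant, it vanishes.
\end{proof}

Let $\gamma(V)$ be the Weil index of $\psi(\langle u,u\rangle)$, and
write $\gamma(\delta)=\gamma(V_\delta)$. It is multiplicative in
orthogonal sums, and it equals $1$ if $V$ has a self-dual lattice. In
particular $\gamma(V_1)=1$. Weil's formula \cite{We}, applied in each
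factor of $E$, gives
\begin{equation}\label{cocycle}
\gamma(\delta\delta')=\gamma(\delta)\,\gamma(\delta')\,(\delta,\delta').
\end{equation}
Define an operator $\cC$ by
$$\cC\phi(\delta')=|S_g|^{-1/2}\sum_\delta
\gamma(\delta\delta')\phi(\delta)
=\gamma(\delta')\,\cR(\gamma\phi)(\delta').$$
It commutes with translations of $S_g$.

Let $\Gamma(V)$ be the Weil index of $Q$ on the full space
$\op{Sym}V$. Put
$\eta_k(\delta)=(\varpi^k,\delta)=(\varpi^k,N\delta)_F$. This sign
depends only on $V_\delta$.

\begin{lem}\label{index}
\begin{enumerate}
\item If $n$ is odd and $\op{val}\det V$ is even, then
$\Gamma(V)=\gamma(V)=\pm1$.
\item If $n$ is even and $\op{val}\det V\equiv k\pmod2$, then
$\Gamma(V)=c\,\eta_k(V)$, with $c$ independent of $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $V=U_0\oplus\varpi U_1$, where $U_i$ is a diagonal form with unit
entries, of dimension $n_i$ and determinant $d_i$. Put
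$\zeta=\gamma(\langle\varpi\rangle)$, so that $\zeta^4=1$. If
$V=\langle a_1,\dots,a_n\rangle$, then $Q$ is the sum of $n$ copies of
$\langle1/2\rangle$ and the forms $\langle a_ia_j\rangle$ with $i<j$.
Hence
$$\gamma(V)=\zeta^{n_1}(\varpi,d_1)_F,\qquad
\Gamma(V)=\zeta^{n_0n_1}(\varpi,d_0)_F^{n_1}(\varpi,d_1)_F^{n_0}.$$
In case (1), $n_1$ is even and $n_0$ is odd, and the claim follows. In
case (2) with $k$ even, both are even and $\Gamma(V)=1$. With $k$ odd,
both are odd and $n_0n_1\equiv n-1\pmod 4$. Then
$\Gamma(V)=\zeta^{n-1}(\varpi,d_0d_1)_F$, which is a constant multiple
of $\eta_k(V)$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{proof}

Part (1) is Lemma \ref{selfdual}. Our induction for part (2) passes
through even degrees, so we first state an identity for every $n$.

Let $f$ be a separable binary form over $F$, with $f(x,1)=f_0g(x)$ and
$k=\op{val}f_0$. For $\xi\in S_g$ put $M_f(\xi)=m_k(g,f_0\xi)$. Define
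$$D(f,\xi')=
\begin{cases}
\cR M_f(\xi')-M_f(\xi'),&n\text{ odd},\\[2pt]
|S_g|^{-1/2}\sum_\xi\gamma(f_0\xi\xi')M_f(\xi)-M_f(\xi'),&n\text{ even}.
\end{cases}$$
We prove by induction on $n$ that $D=0$, and that
\begin{equation}\label{dual}
\cC m'_k=m'_k\qquad\text{for all }k.
\end{equation}

\emph{Step 1. The function $D$ is invariant under $SL_2(\oo)$.}
Let $\Omega$ be the set of isomorphism classes of triples $(A,B,f)$,
where $A,B$ are symmetric forms on an $n$-dimensional space and $f$ is
a separable scalar multiple of $\det(Ax-Bz)$. The triples with
$f_0\ne0$ correspond to the pairs $(f,\xi)$, through
$$A(u,v)=\op{Tr}\bigl(\xi uv/(f_0g'(x))\bigr),\qquad B(u,v)=A(xu,v).$$
The group $SL_2(F)$ acts on $\Omega$ by
$(A,B)\mapsto(dA+cB,\ bA+aB)$, keeping the scalar fixed. When the new
leading coefficient is nonzero, the new data satisfy
$$\tilde x=\frac{ax+b}{cx+d},\qquad\tilde f_0=f_0\,N(cx+d).$$
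Writing $g'(x)$ as a product of differences of roots, we find
\begin{equation}\label{mobius}
\tilde f_0\,\tilde g'(\tilde x)=f_0\,g'(x)\,(cx+d)^{2-n},\qquad
\tilde\xi=\xi\,(cx+d)^{3-n}.
\end{equation}

The number $M_f(\xi)$ counts the lattices on which $A$ and $B$ are
integral and $\det(Ax-Bz)$ is a unit times $f$. It is therefore
invariant under $SL_2(\oo)$. For odd $n$, (\ref{mobius}) shows that the
class $\xi$ does not change. For even $n$, it shows that the isometry
class of $V_{f_0\xi\xi'}$ does not change. So $D$ is invariant wherever
it is defined. It extends to a locally constant $SL_2(\oo)$-invariant
function on $\Omega$.

\emph{Step 2. The Fourier transform relates $D$ to (\ref{dual}).}
Fix $k\ge0$ and take $W=\op{Sym}V$. The lattice
$\{y:yL\subset L^*\}$ in (\ref{phik}) has dual $\{y:yL^*\subset L\}$,
and the index between them is $q^{k(n+1)}$. Hence
$$I\hat\varphi_k=q^{k(n+1)/2}\,m'_k .$$
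Multiplying by a function of $V$, or rescaling the form on $V$,
commutes with the Fourier transform.

If $n$ is odd, rescale the forms in $\varphi_k$ by $\varpi^k$. This
gives a function $\varphi=\varphi'$ with $I\varphi=M_f$, so that
$\partial(\varphi,\varphi')=D$. It is supported on spaces whose
determinant has even valuation. Put
$\tilde m(\xi)=m'_k(g,\varpi^k\xi)$. By Lemma \ref{index}(1), up to a
nonzero constant,
$$\partial(\omega(w)\varphi,\omega(w)\varphi')
=\cR(\gamma\tilde m)-\gamma\tilde m
=\gamma^{-1}(\cC\tilde m-\tilde m).$$

If $n$ is even, then $V_{\varpi^k}$ is hyperbolic, so (\ref{cocycle})
gives
$\gamma(\varpi^k\delta\delta')
=\eta_k(\delta)\eta_k(\delta')\gamma(\delta\delta')$.
Since $m_k$ is invariant under $\oo^\times$, it follows that
$$D(f,\xi)=\bigl(\eta_k\,\cC(\eta_km_k)-m_k\bigr)(g,f_0\xi).$$
Take $\varphi=\gamma\eta_k\varphi_k$ and
$\varphi'=\gamma^{-1}\eta_k\varphi_k$. Then
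$\partial(\varphi,\varphi')=\gamma^{-1}\eta_kD$, as functions of
$\delta=f_0\xi$. By Lemma \ref{index}(2), up to a nonzero constant,
$$\partial(\omega(w)\varphi,\omega(w)\varphi')
=\cR(\gamma m'_k)-\gamma^{-1}m'_k
=\gamma^{-1}(\cC m'_k-m'_k).$$

In both cases, Proposition \ref{weil} shows that the vanishing of $D$
in degree $n$ is equivalent to (\ref{dual}) in degree $n$.

\emph{Step 3. The function $D$ is invariant under
$(A,B)\mapsto(A,B+cA)$ for $c\in\varpi^{-1}\oo$.}
We first show that (\ref{dual}) holds at $g$ whenever the sum of the
roots of $g$ is not in $\varpi\oo$. If $g$ is not integral, both sides
vanish. Otherwise write $g=g_1g_2$, where $g_1\equiv x^a\pmod\varpi$
and $g_2(0)$ is a unit. The sum of the roots is a unit, so $a<n$.

By (\ref{split}), the index $\gamma(\delta\delta')$ is the product of
the indices of $\delta_1\delta'_1/g_2$ for $g_1$ and of
$\delta_2\delta'_2/g_1$ for $g_2$. By Lemma \ref{easy}(1), the units
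$g_2$ and $g_1$ can be absorbed into the variables of summation. Lemma
\ref{easy}(3) then gives
$$\cC m'_k(g,\cdot)=\cC m'_k(g_1,\cdot)\otimes\cC m(g_2,\cdot).$$
The first factor is $m'_k(g_1,\cdot)$ by induction, or trivially if
$a=0$. The second is $m(g_2,\cdot)$ by Lemma \ref{selfdual}, because
$\gamma=1$ on the support of $m$. This proves the claim.

By Step 2, $\partial(\omega(w)\varphi,\omega(w)\varphi')$ is therefore
supported where $\op{tr}y\in\varpi\oo$. Let $\tau_c$ be translation of
$y$ by the scalar $c\in\varpi^{-1}\oo$. It multiplies Fourier
transforms by $\psi(\pm c\op{tr}y)$, which is $1$ on this support.
Hence the images under $\omega(w)$ of $\tau_c\varphi-\varphi$ and
$\tau_c\varphi'-\varphi'$ match. By Proposition \ref{weil}, these two
functions themselves match. This is the asserted invariance where
$f_0\ne0$. It extends to $\Omega$ by local constancy.

\emph{Step 4. Conclusion.}
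The substitutions of Steps 1 and 3 generate $SL_2(F)$, so $D$ is
constant on its orbits. A diagonal substitution makes $\op{val}f_0$
negative, and there $M_f$ and $D$ vanish. Thus $D=0$. By Step 2,
(\ref{dual}) follows, and the induction is complete.

Finally, let $n$ be odd, and use the orthogonal decomposition
$S_g=F^\times/F^{\times2}\times S_g^1$. For $a\in F^\times$ and
$\xi\in S^1_g$, the determinant of $V_{f_0a\xi}$ has valuation
congruent to $k+\op{val}a$ modulo $2$. So $M_f(a\xi)=0$ when
$\op{val}a$ is odd, and $M_f(a\xi)=N_f(\xi)$ when it is even. The
characteristic function of the even classes of
$F^\times/F^{\times2}$ is its own Fourier transform. The identity
$\cR M_f=M_f$ is therefore part (2) of Theorem \ref{main}. \qed

\end{document}
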